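\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{plain}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{thmfaces}{Theorem~\ref{thm:faces}}
\newtheorem*{thmsep}{Theorem~\ref{thm:separate}}
\newtheorem*{thmlap}{Theorem~\ref{thm:laplacians}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\init}{\mathrm{in}}

\begin{document}
\title{Log-concavity for Murasugi sums via balanced Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
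We study Boninger's four-variable refinement $P_K(x,y,z,w)$ of the Alexander polynomial of an alternating link $K$. This polynomial is not denormalized Lorentzian in general. We show that it becomes so once the ratio $z:w$ is fixed, provided that the positive crossings lie in one Seifert domain. For diagrammatic Murasugi sums of two special alternating links, of any length, we deduce the inequalities of Boninger's log-concavity conjecture within all four coordinate hyperplanes. For these links we also show that the Alexander polynomial is the diagonal of a two-variable polynomial which is log-concave in each variable separately. The proof replaces the negative crossings by a balanced directed network, whose arborescences compute the Chow class of a toric variety.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be an oriented non-split alternating link, and let $|\Delta|_K(t)$ be its Alexander polynomial with each coefficient replaced by its absolute value. Fox \cite{Fox} conjectured that the coefficients of $|\Delta|_K$ are trapezoidal, and Stoimenow \cite{Sto} conjectured that they are log-concave. With these conjectures in view, Boninger \cite{Bon} introduced a homogeneous Laurent polynomial
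\[
P_K(x,y,z,w)=\sum_{\alpha\in\ZZ^4}c_\alpha\,x^{\alpha_1}y^{\alpha_2}z^{\alpha_3}w^{\alpha_4}\in\ZZ_{\geq0}[x^{-1},y^{-1},z,w].
\]
It is an invariant of $K$, and $P_K(1,t,1,t)$ equals $|\Delta|_K(t)$ up to a power of $t$.

Stoimenow's conjecture would follow if $P_K$ were denormalized Lorentzian. Boninger found that this fails for $138$ of the $563$ alternating knots with at most eleven crossings. He conjectured \cite[Conjecture 1.7]{Bon} that one consequence of the Lorentzian property survives, namely
\begin{equation}\label{eqn:conj}
c_\alpha^2\geq c_{\alpha+e_i-e_j}\,c_{\alpha-e_i+e_j}\qquad\text{for all }\alpha\in\ZZ^4\text{ and }i,j\in\{1,2,3,4\}.
\end{equation}

We prove part of this conjecture. We do not prove \eqref{eqn:conj} in full, and we do not settle the conjectures of Fox and Stoimenow.

\subsection*{Murasugi sums}
The Seifert circles of a diagram cut the sphere into \emph{Seifert domains}. In an alternating diagram the crossings in a given domain have a common sign and form a special alternating diagram. The whole diagram is the diagrammatic Murasugi sum of these pieces. The \emph{length} of the sum along a Seifert circle is the number of consecutive runs of crossings attached to one side of that circle.

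We say that $K$ has \emph{one positive block} if it has a reduced alternating diagram whose positive crossings lie in a single Seifert domain. There may be any number of negative domains, attached by sums of any length. We say that $K$ has \emph{two blocks} if the negative crossings of this diagram also lie in a single domain. Closures of reduced alternating $3$-braids have two blocks.

\begin{thm}\label{thm:main}
Let $K$ be an alternating link and let $\lambda,\mu\geq0$. Assume that $K$ has one positive block, or that $\lambda=\mu$. Then $P_K(x,y,\lambda v,\mu v)$ is denormalized Lorentzian in $x,y,v$.
\end{thm}

Thus, for these links, the inequalities \eqref{eqn:conj} hold after the coefficients are averaged with weights $\lambda^{\alpha_3}\mu^{\alpha_4}$ at fixed $\alpha_3+\alpha_4$. The extreme choices of weights give cases of the conjecture itself.

\begin{thm}\label{thm:faces}
Let $i,j,k\in\{1,2,3,4\}$ be distinct, and let $\alpha\in\ZZ^4$ satisfy $\alpha_k=0$. Then \eqref{eqn:conj} holds if $K$ has two blocks. When $k\in\{3,4\}$, it is enough that $K$ have one positive block.
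\end{thm}

These inequalities are sharp. Example~\ref{ex:weave} gives arbitrarily long strings of equalities among nonzero coefficients.

\subsection*{Connection with the conjectures of Fox and Stoimenow}
Hafner--M\'esz\'aros--Vidinas \cite{HMV} proved Stoimenow's conjecture for special alternating links. Other proofs are due to K\'alm\'an--M\'esz\'aros--Postnikov \cite{KMP}, Gao--Yuan \cite{GY}, and Setiabrata \cite{Set}. Azarpendar--Juh\'asz--K\'alm\'an \cite{AJK} proved Fox's conjecture when all Murasugi sums have length at most two; see also \cite{MSV,CFHKT}. For arbitrary alternating links, Boninger showed that the even and the odd coefficients of $P_K(t^{-1},t,1,1)$ form trapezoidal sequences \cite[Theorem 1.5]{Bon}. In that specialization $z=w$, so the orientations at negative crossings play no role.

Theorem~\ref{thm:main} allows both $z\neq w$ and sums of unbounded length. It has the following consequence.

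\begin{thm}\label{thm:separate}
Let $K$ have two blocks, and put $Q_K(s,t)=P_K(1,s,1,t)$, so that $Q_K(t,t)$ is $|\Delta|_K(t)$ up to a power of $t$. If either variable of $Q_K$ is set equal to a positive real number, the resulting Laurent polynomial has log-concave coefficients with no internal zeros.
\end{thm}

\subsection*{Balanced Laplacians}
The positive crossings of $K$ define an Eulerian digraph $H$. When $H$ is connected, we show that the negative crossings can be removed at the cost of adding a matrix $R$ to the Laplacian of $H$. The main point is that $R$ is again the Laplacian of a balanced weighted digraph. This follows from a maximum principle and the Jordan curve theorem. The matrix $R$ is a nonsymmetric relative of the response matrix of a circular planar electrical network \cite{CIM}.

We then apply the following general fact. A superscript $\circ$ denotes deletion of the row and column of a fixed root.

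\begin{thm}\label{thm:laplacians}
Let $L_1,\dots,L_m$ be balanced Laplacians on the same vertex set. Then
\[
\det\big(x_1^{-1}L_1+\dots+x_m^{-1}L_m\big)^\circ
\]
is denormalized Lorentzian.
\end{thm}

The case $m=2$, $L_2=L_1^\top$ is the log-concavity of the Murasugi--Stoimenow polynomial \cite{GY}. Our proof computes the Chow class of a toric variety by Gr\"obner degeneration, a technique applied to Lawrence ideals of flat arrangements in \cite{Set}. Assigning one variable to each cycle of an Eulerian digraph is a device used for Crowell graphs in \cite{HMV}.

\subsection*{Roadmap of the paper}
Section~\ref{sec:background} recalls Lorentzian polynomials, toric degenerations, and the definition of $P_K$. We prove Theorem~\ref{thm:laplacians} in Section~\ref{sec:toric} and construct $R$ in Section~\ref{sec:response}. The other three theorems are proved in Section~\ref{sec:proofs}.

\section{Background}\label{sec:background}

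\subsection*{Lorentzian polynomials}
A homogeneous polynomial $\sum c_\alpha\mathbf x^\alpha$ is \emph{denormalized Lorentzian} if $\sum c_\alpha\mathbf x^\alpha/\alpha!$ is Lorentzian in the sense of Br\"and\'en--Huh \cite{BH}. We include the zero polynomial. The property is preserved under multiplication by a monomial \cite[Corollary 3.8]{BH}. We call a Laurent polynomial denormalized Lorentzian if its product with some monomial is.

\begin{prop}[{\cite[Section 2, Proposition 4.4]{BH}, \cite[Lemma 4.8]{BLP}}]\label{prop:closure}
The denormalized Lorentzian polynomials of a given degree form a closed set. The property is preserved by positive rescaling of the variables and by setting two variables equal. Such a polynomial has M-convex support, and its coefficients satisfy $c_\alpha^2\geq c_{\alpha+e_i-e_j}c_{\alpha-e_i+e_j}$.
\end{prop}

\begin{thm}[{\cite[Theorem 4.6]{BH}}]\label{thm:volume}
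Let $h_1,\dots,h_m$ be nef divisor classes on an irreducible projective variety $X$. Then $\int_X(x_1h_1+\dots+x_mh_m)^{\dim X}$ is Lorentzian.
\end{thm}

\subsection*{Degenerations of toric varieties}
Let $g_1,\dots,g_N$ generate a lattice $\Lambda$, and assume that some linear functional equals $1$ on each of them. Their toric ideal is the prime ideal
\[
J=\Big\langle\boldsymbol\xi^\beta-\boldsymbol\xi^\gamma:\ \sum\beta_ig_i=\sum\gamma_ig_i\Big\rangle\subset\CC[\xi_1,\dots,\xi_N].
\]
A generic $\omega\in\RR_{>0}^N$ defines a regular triangulation. A set $\sigma\subseteq[N]$ is a face of it if some linear functional $\gamma$ satisfies $\gamma(g_i)=\omega_i$ for $i\in\sigma$ and $\gamma(g_i)<\omega_i$ for $i\notin\sigma$.

\begin{thm}[{\cite[Corollaries 8.4, 8.9]{Stu}}]\label{thm:sturmfels}
If $\{g_i:i\in\sigma\}$ is a basis of $\Lambda$ for every maximal face $\sigma$, then
\[
\init_\omega(J)=\bigcap_{\sigma\textup{ maximal}}\langle\xi_i:i\notin\sigma\rangle.
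\]
\end{thm}

The multidegree of a multigraded ideal is unchanged by passing to an initial ideal, and it is additive over top-dimensional components \cite[Section 8.5]{MS}.

\subsection*{Laplacians}
The \emph{Laplacian} of a digraph with nonnegative arc weights $c_{uv}$ is
\[
L=\sum_{u\to v}c_{uv}\,\one_u(\one_u-\one_v)^\top.
\]
The digraph, or its Laplacian, is \emph{balanced} if incoming and outgoing weights agree at every vertex. A matrix is a balanced Laplacian exactly when its off-diagonal entries are nonpositive and its rows and columns sum to zero. In that case $L^\top$ is the Laplacian of the reversed digraph, and $L$ is a positive combination of Laplacians of directed cycles.

An \emph{arborescence} is a spanning tree directed toward the root. By the directed matrix-tree theorem, $\det L^\circ$ is the sum over arborescences of the products of their arc weights.

\subsection*{Tait graphs and Boninger's polynomial}
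Fix a reduced alternating diagram of $K$ on the sphere. Each crossing has an \emph{incoming corner}, between the two incoming strands, and an opposite \emph{outgoing corner}. Choose the checkerboard shading for which these two corners are shaded at positive crossings. Since the diagram is alternating, they are unshaded at negative crossings.

Let $G$ be the Tait graph. Its vertices $V$ are the shaded regions and its faces $F$ are the unshaded regions. Its edges are the crossings, so $E=E_+\sqcup E_-$ according to sign. We write $s(e)$, $t(e)$, $\ell(e)$, $r(e)$ for the source, target, left face, and right face of an oriented edge. Orient each positive edge from its incoming corner to its outgoing corner. Orient each negative edge so that its incoming corner lies in $\ell(e)$.

Incoming and outgoing corners alternate around every region of the diagram. Therefore both of the digraphs
\begin{equation}\label{eqn:balanced}
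\{s(e)\to t(e):e\in E_+\}\qquad\text{and}\qquad\{\ell(e)\to r(e):e\in E_-\}
\end{equation}
are balanced.

Fix a vertex $v_0$ and a face $f_0$ incident to it. For a spanning tree $T$ of $G$, the edges outside $T$ form a spanning tree $T^*$ of the dual graph. Root $T$ at $v_0$ and $T^*$ at $f_0$.

\begin{defn}[\cite{Bon}]\label{def:P}
Give $e\in T\cap E_+$ the weight $y^{-1}$ if it points toward $v_0$, and $x^{-1}$ otherwise. Give $e\in E_-\setminus T$ the weight $z$ if $\ell(e)\to r(e)$ points toward $f_0$, and $w$ otherwise. Then $P_K(x,y,z,w)$ is the sum over $T$ of the products of these weights.
\end{defn}

Boninger describes the second kind of weight by external semi-activity, and we have rewritten it using the dual tree. Other orientation conventions exchange $x$ with $y$ or $z$ with $w$, which does not affect our arguments. He proves that $P_K$ depends neither on the diagram nor on the incident pair $(v_0,f_0)$, and that the mirror image satisfies
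\begin{equation}\label{eqn:mirror}
P_{m(K)}(x,y,z,w)=P_K(z^{-1},w^{-1},x^{-1},y^{-1}).
\end{equation}

\section{Arborescences and Chow classes}\label{sec:toric}

In this section we prove Theorem~\ref{thm:laplacians}. Let $C_1,\dots,C_m$ be directed cycles on a set $U$ with root $v_0$, and assume that their union is connected and covers $U$. Let $\mathcal E$ be the disjoint union of their arc sets. Define
\[
A(\mathbf x)=\sum_B\prod_{i=1}^mx_i^{|B\cap C_i|},
\]
where $B\subseteq\mathcal E$ runs over the arborescences.

For $\eta\in\RR^{\mathcal E}$, let $\partial\eta\in\RR^U$ record outflow minus inflow. Let $\Gamma=\ZZ^{\mathcal E}\cap\ker\partial$ be the lattice of circulations. Evaluation at an arc $e$ is an element $g_e$ of the dual lattice $\Gamma^*$. If $B$ is a spanning tree, then $\{g_e:e\notin B\}$ is a basis of $\Gamma^*$, since it is dual to the basis of fundamental cycles. The all-ones circulation takes the value $1$ on every $g_e$.

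Let $J\subset\CC[\xi_e:e\in\mathcal E]$ be the toric ideal of the vectors $g_e$. The indicator vector of each $C_i$ is a circulation. Hence $J$ is homogeneous for the $\ZZ^m$-grading in which $\deg\xi_e=\one_i$ for $e\in C_i$. As $J$ is prime and contains no monomial, it defines an irreducible variety
\[
X\subseteq\prod_{i=1}^m\PP^{|C_i|-1}.
\]

\begin{prop}\label{prop:class}
Let $h_i$ be the hyperplane class of the $i$-th factor. Then $[X]=A(h_1,\dots,h_m)$.
\end{prop}

\begin{proof}
The digraph $\mathcal E$ is strongly connected. Choose a directed path from each vertex to $v_0$, and add the indicator vectors of these paths to the all-ones vector. A small generic perturbation gives $\omega\in\RR_{>0}^{\mathcal E}$ with
\[
(\partial\omega)(u)>0\qquad\text{for all }u\neq v_0.
\]
Linear functionals on $\Gamma^*\otimes\RR$ are real circulations $\gamma$. Put $\eta=\omega-\gamma$. Then the complements of the faces of the regular triangulation are the supports of the vectors $\eta\geq0$ with $\partial\eta=\partial\omega$.

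Each such support contains an arborescence. Indeed, let $Y$ be the set of vertices which cannot reach $v_0$ along it. No flow leaves $Y$, so $\sum_{u\in Y}(\partial\eta)(u)\leq0$, and thus $Y$ is empty. Conversely, every arborescence is such a support: assign to the arc leaving $u$ the sum of $\partial\omega$ over $u$ and its descendants.

So the maximal faces are the complements of the arborescences, and each gives a basis of $\Gamma^*$. By Theorem~\ref{thm:sturmfels},
\[
\init_\omega(J)=\bigcap_B\langle\xi_e:e\in B\rangle.
\]
The component indexed by $B$ has class $\prod_ih_i^{|B\cap C_i|}$, and the claim follows.
\end{proof}

\begin{thmlap}
Let $L_1,\dots,L_m$ be balanced Laplacians on the same vertex set. Then $\det(x_1^{-1}L_1+\dots+x_m^{-1}L_m)^\circ$ is denormalized Lorentzian.
\end{thmlap}

\begin{proof}
We may assume that there are at least two vertices. Suppose first that each $L_i$ is the Laplacian of a directed cycle $C_i$. The determinant vanishes unless the union of the cycles is connected and spanning, and in that case it equals $A(x_1^{-1},\dots,x_m^{-1})$.

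Write $A=\sum a_\alpha\mathbf x^\alpha$ and $\kappa_i=|C_i|-1$. An arborescence contains no cycle, so $\alpha\leq\kappa$ whenever $a_\alpha\neq0$. Proposition~\ref{prop:class} gives
\[
\frac1{(\dim X)!}\int_X\Big(\sum_ix_ih_i\Big)^{\dim X}=\sum_\alpha a_\alpha\frac{\mathbf x^{\kappa-\alpha}}{(\kappa-\alpha)!}.
\]
By Theorem~\ref{thm:volume}, the polynomial $\mathbf x^\kappa A(x_1^{-1},\dots,x_m^{-1})$ is denormalized Lorentzian.

In general, write $L_i=\sum_jc_{ij}L_{ij}$, where $c_{ij}>0$ and $L_{ij}$ is the Laplacian of a directed cycle. Apply the first case with one variable $x_{ij}$ for each $L_{ij}$. Then substitute $x_{ij}=x_i/c_{ij}$ and use Proposition~\ref{prop:closure}.
\end{proof}

\section{Eliminating the negative crossings}\label{sec:response}

The goal of this section is to write $P_K$ in terms of three balanced Laplacians (Proposition~\ref{prop:elimination}). Throughout, $z$ and $w$ are positive real numbers, and we abbreviate $a=y^{-1}$ and $b=x^{-1}$.

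We begin with a standard determinant of Kasteleyn type; a determinant formula for $P_K$ also appears in \cite{Bon}. Set
\[
(p_e,p'_e,q_e,q'_e)=\begin{cases}(a,b,1,1)&\text{if }e\in E_+,\\(1,1,z,w)&\text{if }e\in E_-.\end{cases}
\]
For $u\in V$ and $f\in F$, define linear forms in variables $(I_e)_{e\in E}$ by
\[
D_u=\sum_{s(e)=u}p_eI_e-\sum_{t(e)=u}p'_eI_e,\qquad
N_f=\sum_{\ell(e)=f}q_eI_e-\sum_{r(e)=f}q'_eI_e.
\]

\begin{lem}\label{lem:kasteleyn}
The determinant of the $|E|$ forms $D_u$ $(u\neq v_0)$ and $N_f$ $(f\neq f_0)$ equals $\pm P_K$.
\end{lem}

\begin{proof}
A term of the determinant matches every vertex other than $v_0$, and every face other than $f_0$, with an incident edge. By Temperley's bijection \cite{KPW}, these matchings correspond to spanning trees $T$: each vertex or face is matched with the first edge on its path to the root of $T$ or $T^*$. Up to a sign $\varepsilon_T$, the term is the weight of $T$ in Definition~\ref{def:P}.

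To find $\varepsilon_T$, set $a=b=z=w=1$. The matrices $D$ and $N$ formed by the two families then have as row spaces the cut space and the cycle space of $G$. These are orthogonal complements, so the signed complementary maximal minors of $N$ are a fixed multiple of the maximal minors of $D$. In the Laplace expansion, $\varepsilon_T$ is therefore a fixed multiple of the square of the minor of $D$ on the columns $T$. That minor is $\pm1$, so $\varepsilon_T$ does not depend on $T$.
\end{proof}

\textbf{For the rest of this section}, assume that $E_+$ is nonempty and that all positive crossings lie in one Seifert domain. The positive edges then form the planar dual of the Seifert graph of that domain. In particular they form a connected subgraph $H$ of $G$. Let $U$ be its vertex set and $L$ its Laplacian, and choose $v_0\in U$.

Each face $\Phi$ of $H$ is an open disc. Let $F_\Phi$ be the set of faces of $G$ inside $\Phi$. The arcs $\ell(e)\to r(e)$, for the negative edges $e$ in $\Phi$, form a connected digraph $G^*_\Phi$ on $F_\Phi$. It is balanced by \eqref{eqn:balanced}. Let $L_\Phi$ be its Laplacian, and put
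\[
M_\Phi=zL_\Phi+wL_\Phi^\top.
\]
The kernel of $M_\Phi$ consists of the constant vectors, and its image consists of the vectors with sum zero. For such a vector $d$, the solution $M_\Phi^{-1}d$ is defined up to a constant.

Walk around the boundary of $\Phi$, keeping $\Phi$ on the left. Let $u_0,\dots,u_{k-1}$ be the vertices encountered, with indices modulo $k$; repetitions are allowed. Let $\beta_i$ be the side from $u_i$ to $u_{i+1}$, and let $F_i\in F_\Phi$ be the face of $G$ on its left. Define
\begin{equation}\label{eqn:response}
d_i=\one_{F_{i-1}}-\one_{F_i},\qquad
S_\Phi=\sum_{i=0}^{k-1}\one_{u_i}d_i^\top,\qquad
R_\Phi=S_\Phi M_\Phi^{-1}S_\Phi^\top.
\end{equation}
The $U\times U$ matrix $R_\Phi$ is well defined because every $d_i$ has sum zero.

\begin{lem}\label{lem:response}
The matrix $R_\Phi$ is a balanced Laplacian.
\end{lem}

\begin{proof}
Its rows and columns sum to zero because $\sum_id_i=0$. Each off-diagonal entry is a sum of numbers $d_i^\top M_\Phi^{-1}d_j$ with $i\neq j$, so it suffices to show that these are nonpositive. After rotating the indices, we may take $j=0$. We must then show that a solution of $M_\Phi\psi=\one_{F_{k-1}}-\one_{F_0}$ satisfies
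\begin{equation}\label{eqn:monotone}
\psi(F_0)\leq\psi(F_1)\leq\dots\leq\psi(F_{k-1}).
\end{equation}

Suppose instead that $\psi(F_{i-1})>\theta>\psi(F_i)$ for some $1\leq i\leq k-1$ and some $\theta$. Ignore the directions of the arcs of $G^*_\Phi$. Let $Y$ be the component of $F_{i-1}$ in the subgraph induced on $\{\psi>\theta\}$, and let $Y'$ be the component of $F_i$ in the subgraph induced on $\{\psi<\theta\}$.

Since $z,w>0$, the number $(M_\Phi\psi)(f)$ is a combination, with positive coefficients, of the differences $\psi(f)-\psi(f')$ over all neighbors $f'$ of $f$. No maximizer of $\psi$ on $Y$ has a neighbor with a larger value. Some maximizer $f$ has a neighbor with a smaller value, because $G^*_\Phi$ is connected and $\psi$ is not constant. Thus $(M_\Phi\psi)(f)>0$, which forces $f=F_{k-1}$. So $F_{k-1}\in Y$. The same argument with minima gives $F_0\in Y'$.

As $Y$ and $Y'$ are disjoint, we have $0<i-1<i<k-1$. There is a curve in $\Phi$ from $\beta_{i-1}$ to $\beta_{k-1}$ which stays in the faces of $Y$ and the open edges between them. Likewise, $Y'$ gives a curve from $\beta_0$ to $\beta_i$. The two curves are disjoint, yet their endpoints interlace on the boundary of the disc. This contradiction proves \eqref{eqn:monotone}.
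\end{proof}

Choose a face $f_\Phi\in F_\Phi$ for each $\Phi$, taking $f_{\Phi_0}=f_0$ for the face $\Phi_0$ which contains $f_0$. With these roots, put
\[
R(z,w)=\sum_\Phi R_\Phi,\qquad\tau(z,w)=\prod_\Phi\det M_\Phi^\circ.
\]
The matrix $R$ is homogeneous of degree $-1$ in $(z,w)$. The polynomial $\tau$ is homogeneous, and it is positive for $z,w>0$ by the matrix-tree theorem.

\begin{prop}\label{prop:elimination}
There is a constant $\gamma_G>0$, independent of $x,y,z,w$, such that
\[
P_K(x,y,z,w)=\gamma_G\,\tau(z,w)\,\det\big(y^{-1}L+x^{-1}L^\top+R(z,w)\big)^\circ.
\]
\end{prop}

\begin{proof}
We transform the determinant of Lemma~\ref{lem:kasteleyn}. Summing over the faces inside $\Phi$ gives
\begin{equation}\label{eqn:facesum}
\sum_{f\in F_\Phi}N_f=N_\Phi+(z-w)\sum_{\substack{e\in E_-\\ e\text{ in }\Phi}}I_e,
\end{equation}
where $N_\Phi$ is the signed sum of the variables $I_e$ along the boundary walk of $\Phi$.

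We claim that the last sum in \eqref{eqn:facesum} is a linear combination of the forms $D_u$ with $u\in V\setminus U$. Decompose $G^*_\Phi$ into directed cycles. Each cycle is a simple closed curve in $\Phi$, and it bounds a disc in $\Phi$. All vertices in this disc lie in $V\setminus U$, and all edges at those vertices are negative. The edges crossed by the curve either all enter the disc or all leave it. Hence the sum of their variables is $\pm\sum D_u$, taken over the vertices in the disc. The claim follows.

So, for each $\Phi\neq\Phi_0$, we can replace $N_{f_\Phi}$ by $N_\Phi$ without changing the determinant. The forms
\begin{equation}\label{eqn:constant}
D_u\quad(u\in V\setminus U),\qquad N_\Phi\quad(\Phi\neq\Phi_0)
\end{equation}
do not involve $a,b,z,w$. They are linearly independent, since $P_K\neq0$. Let $W\subseteq\RR^E$ be their common kernel. Up to a nonzero constant, $P_K$ is the determinant of the restrictions to $W$ of the remaining forms
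\begin{equation}\label{eqn:remaining}
D_u\quad(u\in U\setminus\{v_0\}),\qquad N_f\quad(f\in F_\Phi\setminus\{f_\Phi\},\text{ all }\Phi).
\end{equation}

We next choose coordinates on $W$. Given $\varphi\in\RR^U$ with $\varphi(v_0)=0$, and $\psi\in\RR^F$ with every $\psi(f_\Phi)=0$, put
\[
I_e=\begin{cases}\varphi(s(e))-\varphi(t(e))&\text{if }e\in E_+,\\ \psi(\ell(e))-\psi(r(e))&\text{if }e\in E_-.\end{cases}
\]
Each form in \eqref{eqn:constant} telescopes to zero, so $I\in W$. The map $(\varphi,\psi)\mapsto I$ is injective because $H$ and the $G^*_\Phi$ are connected. The dimension of its domain is the number of forms in \eqref{eqn:remaining}, which is $\dim W$. So the map is an isomorphism, and it does not depend on $a,b,z,w$.

Let $M$ be the block-diagonal matrix with blocks $M_\Phi$, and let $S$ be the $U\times F$ matrix with blocks $S_\Phi$. The positive edges contribute $(aL+bL^\top)\varphi$ to $(D_u)_{u\in U}$. The negative edges in the $i$-th corner of $\Phi$ contribute $\psi(F_{i-1})-\psi(F_i)$ to $D_{u_i}$, by telescoping. The negative edges contribute $M\psi$ to $(N_f)_{f\in F}$. The side $\beta_i$ contributes $\varphi(u_i)-\varphi(u_{i+1})$ to $N_{F_i}$. Altogether,
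\[
(D_u)_{u\in U}=(aL+bL^\top)\varphi+S\psi,\qquad (N_f)_{f\in F}=-S^\top\varphi+M\psi.
\]
The determinant of the forms \eqref{eqn:remaining} is therefore
\[
\det\begin{pmatrix}(aL+bL^\top)^\circ&S^\circ\\-(S^\circ)^\top&M^\circ\end{pmatrix}
=\tau\cdot\det\Big((aL+bL^\top)^\circ+S^\circ(M^\circ)^{-1}(S^\circ)^\top\Big).
\]

The columns of $M_\Phi$ and of $S_\Phi^\top$ sum to zero. So in the system $M_\Phi\psi=S_\Phi^\top\varphi$, the equation at $f_\Phi$ follows from the others. Hence $S^\circ(M^\circ)^{-1}(S^\circ)^\top=R^\circ$. This proves the formula with a nonzero constant $\gamma_G$. The constant is positive by Lemma~\ref{lem:response} and the matrix-tree theorem.
\end{proof}

\section{Murasugi sums and log-concavity}\label{sec:proofs}

We now combine Theorem~\ref{thm:laplacians} with Proposition~\ref{prop:elimination}.

\begin{thmmain}
Let $K$ be an alternating link and let $\lambda,\mu\geq0$. Assume that $K$ has one positive block, or that $\lambda=\mu$. Then $P_K(x,y,\lambda v,\mu v)$ is denormalized Lorentzian in $x,y,v$.
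\end{thmmain}

\begin{proof}
By closedness, we may assume that $\lambda,\mu>0$. If $E_+$ is empty, the polynomial is a monomial in $v$. If $E_+$ is nonempty and $K$ has one positive block, Proposition~\ref{prop:elimination} gives
\[
P_K(x,y,\lambda v,\mu v)=\gamma_G\,\tau(\lambda,\mu)\,v^{\deg\tau}\,
\det\big(y^{-1}L+x^{-1}L^\top+v^{-1}R(\lambda,\mu)\big)^\circ.
\]
The matrices $L$ and $L^\top$ are balanced Laplacians by \eqref{eqn:balanced}, and $R(\lambda,\mu)$ is one by Lemma~\ref{lem:response}. So Theorem~\ref{thm:laplacians} applies.

Now let $K$ be arbitrary and let $\lambda=\mu$. Let $L_+$ be the Laplacian of the positive edges on the full vertex set $V$. Let $L_-$ be the Laplacian obtained by taking every negative edge in both directions. Definition~\ref{def:P} and the matrix-tree theorem give
\[
P_K(x,y,\lambda v,\lambda v)=(\lambda v)^{|E_-|}\det\big(y^{-1}L_++x^{-1}L_+^\top+(\lambda v)^{-1}L_-\big)^\circ,
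\]
and Theorem~\ref{thm:laplacians} applies again.
\end{proof}

\begin{thmfaces}
Let $i,j,k\in\{1,2,3,4\}$ be distinct, and let $\alpha\in\ZZ^4$ satisfy $\alpha_k=0$. Then \eqref{eqn:conj} holds if $K$ has two blocks. When $k\in\{3,4\}$, it is enough that $K$ have one positive block.
\end{thmfaces}

\begin{proof}
Suppose that $K$ has one positive block. The coefficients of $P_K(x,y,v,0)$ are the $c_\alpha$ with $\alpha_4=0$, and those of $P_K(x,y,0,v)$ are the $c_\alpha$ with $\alpha_3=0$. Both polynomials are denormalized Lorentzian by Theorem~\ref{thm:main}. Proposition~\ref{prop:closure} now gives the cases $k=3,4$.

If $K$ has two blocks, then $m(K)$ also has one positive block. By \eqref{eqn:mirror}, the coefficient of $P_{m(K)}$ at $(-\alpha_3,-\alpha_4,-\alpha_1,-\alpha_2)$ is $c_\alpha$. So the cases $k=3,4$ for $m(K)$ are the cases $k=1,2$ for $K$.
\end{proof}

\begin{example}\label{ex:weave}
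Let $K$ be the closure of the braid $(\sigma_1\sigma_2^{-1})^n$, where $n\geq2$. This is a Murasugi sum of length $n$. The graph $G$ is a wheel whose rim is $H$. The matrices in Proposition~\ref{prop:elimination} are circulant.

Let $\zeta\neq1$ be an $n$-th root of unity. Up to exchanging $z$ and $w$, the matrices $aL+bL^\top$ and $R$ have the eigenvalues
\[
(1-\zeta)(a-b\zeta^{-1})\qquad\text{and}\qquad\frac{(1-\zeta)(1-\zeta^{-1})}{(1-\zeta)(z-w\zeta^{-1})}
\]
on the corresponding Fourier vector. The tree formed by the spokes shows that $P_K$ has constant term $1$. Hence
\[
P_K=\prod_{\substack{\zeta^n=1\\ \zeta\neq1}}\Big(1-\zeta\,(y^{-1}-x^{-1}\zeta^{-1})(z-w\zeta^{-1})\Big).
\]
The terms involving neither $x$ nor $w$ are $1+z/y+\dots+(z/y)^{n-1}$. They give $n-2$ consecutive equalities in Theorem~\ref{thm:faces}. For $n\geq3$ they also show that the theorem cannot be strengthened to real-rootedness.
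\end{example}

\begin{thmsep}
Let $K$ have two blocks, and put $Q_K(s,t)=P_K(1,s,1,t)$. If either variable of $Q_K$ is set equal to a positive real number, the resulting Laurent polynomial has log-concave coefficients with no internal zeros.
\end{thmsep}

\begin{proof}
Fix $t>0$. Apply Theorem~\ref{thm:main} with $(\lambda,\mu)=(1,t)$, and set $v=x$. By Proposition~\ref{prop:closure}, the polynomial $P_K(x,y,x,tx)$ is denormalized Lorentzian in $x,y$. Its coefficients are therefore log-concave with no internal zeros. They are the coefficients of $Q_K(s,t)$ as a Laurent polynomial in $s$.

For the other variable, \eqref{eqn:mirror} gives $Q_K(s,t)=Q_{m(K)}(t^{-1},s^{-1})$. Since $m(K)$ has two blocks, the first case applies to it.
\end{proof}

\begin{thebibliography}{CFHKT}

\bibitem[AJK]{AJK} S.~Azarpendar, A.~Juh\'asz, and T.~K\'alm\'an, \emph{On Fox's trapezoidal conjecture}, preprint, 2024.

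\bibitem[Bon]{Bon} J.~Boninger, \emph{An Alexander polynomial refinement for alternating links, with trapezoidal properties}, arXiv:2608.28484.

\bibitem[BH]{BH} P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. (2) \textbf{192} (2020), 821--891.

\bibitem[BLP]{BLP} P.~Br\"and\'en, J.~Leake, and I.~Pak, \emph{Lower bounds for contingency tables via Lorentzian polynomials}, Israel J. Math. \textbf{253} (2023), 43--90.

\bibitem[CFHKT]{CFHKT} D.~Cimasoni, L.~Ferretti, M.~Harper, B.-M.~Kohli, and G.~Tahar, \emph{On the Fox, Stoimenow and Hirasawa--Murasugi conjectures}, arXiv:2612.39215.

\bibitem[CIM]{CIM} E.~B.~Curtis, D.~Ingerman, and J.~A.~Morrow, \emph{Circular planar graphs and resistor networks}, Linear Algebra Appl. \textbf{283} (1998), 115--150.

\bibitem[Fox]{Fox} R.~H.~Fox, \emph{Some problems in knot theory}, Topology of 3-manifolds and related topics, Prentice-Hall, 1962, 168--176.

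\bibitem[GY]{GY} Y.~Gao and T.~Yuan, \emph{Log-concavity of flat arrangement polynomials}, arXiv:2609.33651.

\bibitem[HMV]{HMV} E.~S.~Hafner, K.~M\'esz\'aros, and A.~Vidinas, \emph{Log-concavity of the Alexander polynomial}, Int. Math. Res. Not. IMRN (2024), no.~13, 10273--10284.

\bibitem[KMP]{KMP} T.~K\'alm\'an, K.~M\'esz\'aros, and A.~Postnikov, \emph{Trapezoidal property of the generalized Alexander polynomial}, preprint.

\bibitem[KPW]{KPW} R.~W.~Kenyon, J.~G.~Propp, and D.~B.~Wilson, \emph{Trees and matchings}, Electron. J. Combin. \textbf{7} (2000), R25.

\bibitem[MSV]{MSV} K.~M\'esz\'aros, M.~Sherman-Bennett, and A.~Vidinas, \emph{A dimer view on Fox's trapezoidal conjecture}, preprint.

\bibitem[MS]{MS} E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative algebra}, Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem[Set]{Set} L.~Setiabrata, \emph{Generalized Alexander polynomials via Gr\"obner geometry}, arXiv:2611.39055.

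\bibitem[Sto]{Sto} A.~Stoimenow, \emph{Newton-like polynomials of links}, Enseign. Math. (2) \textbf{51} (2005), 211--230.

\bibitem[Stu]{Stu} B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series 8, Amer. Math. Soc., 1996.

\end{thebibliography}
\end{document}
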